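\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}

\title{Planar Dirichlet eigenvalue bounds from Bessel's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	We give a short, self-contained proof of Speciel's asymptotically sharp lower bound for the Dirichlet eigenvalues of a bounded planar open set, which implies P\'olya's conjecture up to a factor of $2/3$. The original proof uses Weyl's law to compute the trace of a commutator on $H^1_0$. Ours needs neither the commutator nor Weyl's law. Its tools are integration by parts, Parseval's identity, and the inequalities of Bessel and Jensen.
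\end{abstract}

\maketitle

Let $0<\lambda_1\leq\lambda_2\leq\dots$ be the Dirichlet eigenvalues of a bounded open set $\Omega\subset\R^2$ of area $A>0$, and put $m_k=(\lambda_1+\dots+\lambda_k)/k$. According to a conjecture of P\'olya \cite{PolyaConjecture}, the inequality
\begin{equation}\label{eq:polya}
	c\cdot\frac{4\pi k}{A}\leq\lambda_k
\end{equation}
should hold for all $k$ with $c=1$. This is known for tiling domains \cite{Polya} and for discs and sectors \cite{FLPS}, and a recent preprint of Tang and Wang \cite{TangWang} treats all simply connected domains.

For arbitrary $\Omega$, the work of Berezin \cite{Berezin} and of Li and Yau \cite{LiYau} gives $c=1/2$. Wang and Xie improved this constant by refining the underlying Fourier argument \cite{WangXie,WangXieII}. Speciel reached $c=2/3$ by a different method, as a consequence of the following theorem. The purpose of this note is to simplify its proof.

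\begin{theorem}[{Speciel \cite[Theorem~1]{Speciel}}]\label{thm}
	For every bounded open set $\Omega\subset\R^2$ of area $A>0$ and every $k\geq1$, we have $\lambda_k<4m_k$ and
	\begin{equation}\label{eq:main}
		\frac{2m_k}{4m_k-\lambda_k}\cdot\frac{4\pi k}{A}\leq\lambda_k.
	\end{equation}
\end{theorem}

\noindent The first factor is at least $2/3$ because $m_k\leq\lambda_k$, which gives \eqref{eq:polya} with $c=2/3$. The proof in \cite{Speciel} studies the operator $M$ of multiplication by $x+iy$ on $H^1_0(\Omega)$. It shows that $[M^*,M]$ is nonnegative, evaluates its trace by Weyl's law for arbitrary bounded open sets, and bounds its partial traces from below. We keep the numerical sum that those partial traces represent, and estimate it directly. The only fact from spectral theory that we use is the existence of an orthonormal basis of eigenfunctions, with $\lambda_j\to\infty$. Remark~\ref{rem:credit} says which ingredients are borrowed and which are changed.

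Let $u_1,u_2,\dots\in H^1_0(\Omega)$ be such a basis of $L^2(\Omega)$, chosen real valued. Write $z=x+iy$, and set
\[
	c_{j\ell}=\int_\Omega z\,u_ju_\ell,\qquad
	w_{j\ell}=(\lambda_\ell-\lambda_j)\,|c_{j\ell}|^2,\qquad
	s_{j\ell}=\lambda_j+\lambda_\ell,\qquad
	h_{j\ell}=\frac1{\lambda_j}+\frac1{\lambda_\ell}.
\]
The arrays $s$ and $h$ are symmetric, while $w$ is antisymmetric, with $w_{j\ell}\geq0$ for $j<\ell$. The theorem rests on one estimate.

\begin{proposition}\label{prop}
	For every $k\geq1$,
	\[
		\sum_{j\leq k<\ell}h_{j\ell}\,w_{j\ell}\leq\frac A\pi.
	\]
\end{proposition}

Here is the plan. Summing the rows of an antisymmetric array over a block of indices leaves only the entries that join the block to its complement. In Yang's classical argument (see \cite{Ashbaugh}), the block is $\{1,\dots,n\}$, and the entries crossing its upper end are discarded by their sign. We use the block $\{k+1,\dots,n\}$, which also has a lower end. As $n\to\infty$, the entries crossing the lower end produce the sum in Proposition~\ref{prop}.

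We need two lemmas, each containing one application of Bessel's inequality. The first supplies the row sums.

\begin{lemma}\label{lem:rows}
	For every $j\geq1$,
	\begin{equation}\label{eq:rows}
		\sum_\ell w_{j\ell}=2,\qquad
		\sum_\ell s_{j\ell}\,w_{j\ell}=8\lambda_j,\qquad
		\sum_\ell h_{j\ell}\,w_{j\ell}\geq0.
	\end{equation}
\end{lemma}

\begin{proof}
	Let $D=\partial_x+i\partial_y$ and $b_{j\ell}=\int_\Omega u_\ell\,Du_j$. We may integrate by parts without boundary terms, since $C_c^\infty(\Omega)$ is dense in $H^1_0(\Omega)$. This gives $b_{\ell j}=-b_{j\ell}$ and $\int_\Omega Du_j\,\overline{Du_\ell}=\int_\Omega\nabla u_j\cdot\nabla u_\ell$, so the functions $Du_\ell/\sqrt{\lambda_\ell}$ are orthonormal in $L^2(\Omega)$. Testing the eigenvalue equations against $zu_j$ and $zu_\ell$, we find
	\[
		(\lambda_\ell-\lambda_j)\,c_{j\ell}
		=\int_\Omega\bigl(\nabla u_\ell\cdot\nabla(zu_j)-\nabla u_j\cdot\nabla(zu_\ell)\bigr)
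		=b_{\ell j}-b_{j\ell}=-2b_{j\ell}.
	\]
	Parseval's identity for the basis $u_\ell$ and Bessel's inequality for the system $Du_\ell/\sqrt{\lambda_\ell}$ now yield
	\begin{align*}
		\sum_\ell w_{j\ell}&=-2\sum_\ell b_{j\ell}\,\overline{c_{j\ell}}=-\int_\Omega\bar z\,D(u_j^2)=2\int_\Omega u_j^2=2,\\
		\sum_\ell(\lambda_\ell-\lambda_j)\,w_{j\ell}&=4\sum_\ell|b_{j\ell}|^2=4\int_\Omega|Du_j|^2=4\lambda_j,\\
		\sum_\ell\frac{\lambda_\ell-\lambda_j}{\lambda_\ell}\,w_{j\ell}&=4\sum_\ell\frac{|b_{\ell j}|^2}{\lambda_\ell}\leq4\int_\Omega u_j^2=4.
	\end{align*}
	These imply \eqref{eq:rows}, because $s_{j\ell}=2\lambda_j+(\lambda_\ell-\lambda_j)$ and $\lambda_jh_{j\ell}=2-(\lambda_\ell-\lambda_j)/\lambda_\ell$.
\end{proof}

The second lemma brings in the area. It is Berezin's inequality \cite{Berezin}, and we include its standard proof (see \cite{Laptev}). Write $t_+$ for the positive part of $t$.

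\begin{lemma}\label{lem:area}
	For every $L>0$, we have $\sum_j(L-\lambda_j)_+\leq AL^2/(8\pi)$.
\end{lemma}

\begin{proof}
	Let $\hat u_j$ be the unitary Fourier transform of $u_j$, extended by zero to $\R^2$. Then $L-\lambda_j=\int(L-|\xi|^2)\,|\hat u_j(\xi)|^2\,d\xi$, and Bessel's inequality applied to a plane wave on $\Omega$ gives $\sum_j|\hat u_j(\xi)|^2\leq A/(4\pi^2)$. Hence
	\[
		\sum_j(L-\lambda_j)_+\leq\frac{A}{4\pi^2}\int_{\R^2}(L-|\xi|^2)_+\,d\xi=\frac{AL^2}{8\pi}.\qedhere
	\]
\end{proof}

We can now carry out the summation over a block.

\begin{proof}[Proof of Proposition~\ref{prop}]
	Take $n>k$, put $L=\lambda_n$, and consider the antisymmetric array
	\[
		t_{j\ell}=(L-\lambda_j)(\lambda_\ell-L)\,h_{j\ell}\,w_{j\ell}.
	\]
	Since $\lambda_\ell h_{j\ell}=s_{j\ell}/\lambda_j$, the last two relations in \eqref{eq:rows} give $\sum_\ell t_{j\ell}\leq8(L-\lambda_j)$ for $j\leq n$. Add these inequalities over $k<j\leq n$. The entries with $k<\ell\leq n$ sum to zero, and those with $\ell>n$ are nonnegative. Keeping only those with $\ell\leq k$ and dividing by $L^2$, we obtain
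	\[
		\sum_{\ell\leq k<j\leq n}\Bigl(1-\frac{\lambda_\ell}{L}\Bigr)\Bigl(1-\frac{\lambda_j}{L}\Bigr)h_{\ell j}\,w_{\ell j}
		\leq\frac8{L^2}\sum_{k<j\leq n}(L-\lambda_j)\leq\frac A\pi
	\]
	by Lemma~\ref{lem:area}. Each term on the left is nonnegative and increases to $h_{\ell j}w_{\ell j}$ as $n\to\infty$, so the claim follows by monotone convergence.
\end{proof}

It remains to apply Jensen's inequality.

\begin{proof}[Proof of Theorem~\ref{thm}]
	Add each of the two identities in \eqref{eq:rows} over $j\leq k$. The entries with $\ell\leq k$ sum to zero, so the numbers $w_{j\ell}/(2k)$ form a probability distribution on the pairs $j\leq k<\ell$, under which $s_{j\ell}$ has mean $4m_k$. Every such pair has $s_{j\ell}>\lambda_k$, and therefore $4m_k>\lambda_k$. It also satisfies $(\lambda_k-\lambda_j)(\lambda_\ell-\lambda_k)\geq0$, that is, $\lambda_j\lambda_\ell\leq\lambda_k(s_{j\ell}-\lambda_k)$. Thus
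	\[
		h_{j\ell}=\frac{s_{j\ell}}{\lambda_j\lambda_\ell}\geq\frac{s_{j\ell}}{\lambda_k(s_{j\ell}-\lambda_k)}.
	\]
	The right-hand side is a convex function of $s_{j\ell}\in(\lambda_k,\infty)$. Taking means, we deduce from Proposition~\ref{prop} and Jensen's inequality that
	\[
		\frac{A}{2\pi k}\geq\frac{4m_k}{\lambda_k(4m_k-\lambda_k)},
	\]
	which is \eqref{eq:main}.
\end{proof}

\begin{remark}
	The same distribution gives a bound for the squares of the eigenvalues. By \eqref{eq:rows} we have $\sum_\ell\lambda_j\lambda_\ell\,w_{j\ell}=6\lambda_j^2$, so $\lambda_j\lambda_\ell$ has mean $3(\lambda_1^2+\dots+\lambda_k^2)/k$. Since $h_{j\ell}\geq2(\lambda_j\lambda_\ell)^{-1/2}$, Proposition~\ref{prop} and Jensen's inequality give
	\[
		\frac13\Bigl(\frac{4\pi k}{A}\Bigr)^2\leq\frac{\lambda_1^2+\dots+\lambda_k^2}{k}.
	\]
	Weyl's law shows that the constant $1/3$ cannot be increased.
\end{remark}

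\begin{remark}\label{rem:credit}
	The weights $w_{j\ell}$, the two identities in \eqref{eq:rows}, and the multiplier $(L-\lambda_j)(\lambda_\ell-L)$ are classical in the theory of universal eigenvalue inequalities; see \cite{Ashbaugh,HarrellStubbe}. The idea of inserting the factor $h_{j\ell}$ and letting $L\to\infty$ is Speciel's. In \cite{Speciel}, the third sum in \eqref{eq:rows} is a diagonal entry of $[M^*,M]$, and Proposition~\ref{prop} amounts to one half of the identity $\operatorname{Tr}[M^*,M]=A/\pi$, which Speciel traces back to work of Berger and Shaw.

	Our argument differs in four places. The sign of the third sum comes from Bessel's inequality, in the same computation as the two classical identities, so $M$ and its adjoint are not needed. Summing over $k<j\leq n$ gives Proposition~\ref{prop} without passing through the full trace. The elementary Lemma~\ref{lem:area} takes the place of Weyl's law. Finally, the lower estimate is reduced to a single use of convexity. Wang and Xie \cite{WangXie} earlier exploited the orthogonality of the gradients $\nabla u_\ell$ by pairing them with plane waves; in Lemma~\ref{lem:rows} they are paired with the eigenfunctions themselves.
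\end{remark}

\end{document}
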